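\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\qu}{{\mathrm q}}
\newcommand{\cl}{{\mathrm c}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bm}{{\mathbf m}}
\DeclareMathOperator{\tr}{Tr}

\title[Gibbs measures in arbitrarily weak traps]{Gibbs measures in arbitrarily weak 1D traps as mean-field limits: optimal Schatten classes and rates}
\author{Claude}
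\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive defocusing nonlinear Gibbs measures on the line from the grand-canonical Bose gas, in any trap growing at least like $|x|^s$ with $s>0$. The rescaled reduced density matrices of all orders converge in the Schatten class $\gS^p$ for every $p>p_s=1/2+1/s$, including $p<1$. This proves a conjecture of Lewin, Nam and Rougerie and removes their condition $s>1$. If the interaction is a finite measure, such as a delta function, the error at temperature $T$ is of order $T^{-\min(1/2,\,1-p_s/p)}$, with an arbitrarily small loss in the exponent when $p<2$. This exponent is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Bose gas with large temperature $T$ and coupling constant $1/T$ should behave like a classical random field with law
\begin{equation}\label{eq:formal}
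d\mu(u)\propto\exp\Big(-\frac12\iint|u(x)|^2w(x-y)|u(y)|^2dx\,dy\Big)d\mu_0(u).
\end{equation}
Here $w\ge0$ is the interaction and $\mu_0$ is the Gaussian measure with covariance $h^{-1}=(-\Delta+V)^{-1}$. These measures are also invariant measures of nonlinear Schr\"odinger equations; see \cite{BTT,DR} for traps on the line.

Lewin, Nam and Rougerie \cite{LNR15} derived \eqref{eq:formal} in one dimension for $V\gtrsim|x|^s$ with $s>2$, where $h^{-1}$ is trace class. The renormalized theory of \cite{FKSS17,LNR21,FKSS22} treats Wick-ordered interactions of positive type when $h^{-1}$ is Hilbert--Schmidt, which on the line would mean $s>2/3$. Recent work has reached local theories in dimensions two and three and focusing models; see \cite{CKRT,Liang,LNZ} and the references there. For weak traps on the line, the best result we know is still \cite{LNR18}. It proves convergence of all density matrices, with three restrictions:
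\begin{itemize}
\item[\textbf{(a)}] $s>1$, so that the interaction in \eqref{eq:formal} is finite $\mu_0$-almost surely;
\item[\textbf{(b)}] the convergence is in the Hilbert--Schmidt norm, and is conjectured in \cite[Remark~2.2]{LNR18} to hold in $\gS^p$ for all $p>1/2+1/s$;
\item[\textbf{(c)}] there is no rate.
\end{itemize}

We remove all three. For $V=|x|^s$ with $s\le1$ and $w=\delta_0$, the weight in \eqref{eq:formal} vanishes almost surely and the relative free energy diverges. The measure $\mu$ must then be built as an infinite-volume limit, and the comparison with the quantum gas must be uniform in the volume.

We use the path representations of Ginibre \cite{Gin} and Symanzik \cite{Sym,BFS}. Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS23} compared these two representations to obtain the mean-field limit on a lattice, and noted that their method extends to the one-dimensional continuum. In infinite volume they use a cluster expansion and need a small interaction. We use instead a closed equation for the density as a function of an external potential. This idea comes from the work of Michelen and Perkins \cite{MP} on classical repulsive gases. The equation is a contraction when the potential is large everywhere. A trap is large outside a compact set, and Gronwall's lemma handles the compact set, so no smallness is needed. Small Schatten exponents are reached by a dyadic expansion at the ends of the paths.

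\section{Main result}

Let $h=-\partial_x^2+V$ on $\gH=L^2(\R)$, where
\begin{equation}\label{eq:V}
V\in L^1_{\rm loc}(\R),\qquad V(x)\ge C^{-1}|x|^s,\qquad s>0.
\end{equation}
Its eigenvalues are $0<\lambda_0\le\lambda_1\le\dots$, with real normalized eigenfunctions $u_j$. We put
\[
p_s=\frac12+\frac1s,\qquad b(x)=(1+|x|^s)^{-1/2}.
\]
The interaction $w$ is an even nonnegative Radon measure such that
\begin{equation}\label{eq:w}
\eta_T:=T^{-1/2}+\sup_{x\in\R}\int\frac{w(dy)}{(T+|x-y|^s)^{1/2}}\underset{T\to\infty}{\longrightarrow}0.
\end{equation}
In particular $w*b$ is bounded, and so is the mass of $w$ on unit intervals. For a finite measure, $\eta_T\le CT^{-1/2}$. By H\"older's inequality, \eqref{eq:w} also holds if we add a function in $L^r$ with $1\le r<2/(2-s)_+$.

Define, in the sense of forms,
\[
H_N=\sum_{j=1}^Nh_j+\lambda\sum_{i<j}w(x_i-x_j)\qquad\text{on }L^2_{\rm sym}(\R^N).
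\]
The grand-canonical partition function and reduced density matrices are
\[
Z_{\lambda,T}=\sum_{N\ge0}\tr e^{-H_N/T},\qquad
\Gamma^{(k)}_{\lambda,T}=\frac1{Z_{\lambda,T}}\sum_{N\ge k}\binom Nk\tr_{k+1\to N}e^{-H_N/T}.
\]

Let $\mu_0$ be the centered, phase-invariant complex Gaussian measure with covariance $h^{-1}$. It lives on continuous functions, since $h\ge c(1-\partial_x^2)$. Set
\[
F_{\rm NL}[u]=\frac12\iint|u(x)|^2w(x-y)|u(y)|^2\in[0,\infty],\qquad z_r=\int e^{-F_{\rm NL}}d\mu_0.
\]
Let $\chi_L(x)=\min(1,(L+1-|x|)_+)$. Define $F_L$ like $F_{\rm NL}$, with the kernel $\chi_L(x)w(x-y)\chi_L(y)$, and let $d\mu_L=z_L^{-1}e^{-F_L}d\mu_0$ be the corresponding probability measure. We write $\gH^{-\alpha}$ for the completion of $\gH$ in the norm $\|h^{-\alpha/2}u\|$, and $\|A\|_p=(\tr|A|^p)^{1/p}$ for every $p>0$.

\begin{theorem}[\textbf{Mean-field limit for all $s>0$}]\label{thm:main}\mbox{}\\
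Assume \eqref{eq:V} and \eqref{eq:w}. Let $\lambda=T^{-1}$ and $T\to\infty$.

\textup{(i)} As $L\to\infty$, $\mu_L$ converges weakly on $\gH^{-\alpha}$, for any $\alpha>(p_s-1)_+$, to a probability measure $\mu\neq\delta_0$. If $z_r>0$, then $d\mu=z_r^{-1}e^{-F_{\rm NL}}d\mu_0$.

\textup{(ii)} We have $Z_{\lambda,T}/Z_{0,T}\to z_r$. Moreover $z_r>0$ if and only if $F_{\rm NL}\in L^1(\mu_0)$.

\textup{(iii)} For every $k\ge1$ and every $p>p_s$,
\[
\Delta_k:=\frac{k!}{T^k}\Gamma^{(k)}_{\lambda,T}-\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\longrightarrow0\quad\text{in }\gS^p.
\]
More precisely, for $T\ge1$, $p_s<p<\infty$ and any $\delta>0$,
\begin{equation}\label{eq:rate}
\|\Delta_k\|_p\le
\begin{cases}
C\big(\eta_T+T^{-1+p_s/p}\big)&\text{if }p\ge2,\\[2pt]
C_\delta\,\eta_T^{\min(1,\,2-2p_s/p)-\delta}&\text{if }p<2.
\end{cases}
\end{equation}
The constants depend on $w$ only through an upper bound on $\|w*b\|_\infty$.
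\end{theorem}

For the harmonic oscillator with a delta interaction, for instance, the Hilbert--Schmidt error is $O(T^{-1/2})$. The next statement shows that the range of $p$, the exponent $\min(1/2,1-p_s/p)$ for finite $w$, and the condition $r<2/(2-s)$ cannot be improved.

\begin{proposition}[\textbf{Optimality}]\label{pro:opt}\mbox{}

\textup{(a)} If $V=|x|^s$ and $w=0$, the limit of $T^{-1}\Gamma^{(1)}_{\lambda,T}$ is not in $\gS^{p_s}$, and $\|\Delta_1\|_p\ge cT^{-1+p_s/p}$ for $p>p_s$.

\textup{(b)} If $V=x^4+|x|^s$ and $w=\theta\mathbf 1_{[-1,1]}$, then $\sup_{0\le\theta\le1}\|\Delta_1\|_\infty\ge c_\delta T^{-1/2-\delta}$ for every $\delta>0$ and large $T$.

\textup{(c)} If $0<s\le2$, $V=|x|^s$ and $w(x)=(1+|x|)^{s/2-1}/\log(e+|x|)$, which belongs to $L^{2/(2-s)}$, then $T^{-1}\Gamma^{(1)}_{\lambda,T}$ tends weakly to $0$.
\end{proposition}

\begin{remark}[Comparison with earlier results]\mbox{}\\
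The main theorem of \cite{LNR18} is the case $s>1$, $p=2$, without a rate and with $r<1/(2-s)_+$. For $k=1$, the conjecture made there already follows from the operator bound of \cite[Lemma~8.2]{LNR15}; the difficulty is $k\ge2$. For $s\le2/3$ our limit need not be Hilbert--Schmidt, and for $s>2$ we go below the trace class. We do not remove the loss $\delta$ in \eqref{eq:rate}, and we do not decide whether $\mu\ll\mu_0$ when $z_r=0$.\hfill$\diamond$
\end{remark}

\section{Gibbs measures and Brownian paths}\label{sec:paths}

Write $\eps=1/T\le1$ and $\eta=\eta_T$, so that $\sqrt\eps\le\eta\le C$. Until Section~\ref{sec:proof}, we replace $w(x-y)$ in both models by a continuous, symmetric, compactly supported kernel
\[
0\le v(x,y)\le(w*\phi)(x-y),
\]
where $\phi\in C_c^\infty$ is an even probability density. The function $w*\phi$ obeys the same bounds as $w$, and we denote it by $w$ again. \emph{All constants are independent of $v$, $\phi$ and $T$.} We denote by $\gamma_\qu^{(k)}=k!\eps^k\Gamma^{(k)}_{\lambda,T}$ and $\gamma_\cl^{(k)}$ the quantum and classical density matrices for the kernel $v$. The symbol $\bullet$ stands for $\qu$ or $\cl$.

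\subsection{Heat kernel}
Let $g_t$ and $P_t$ be the kernels of $e^{t\partial_x^2}$ and $e^{-th}$. We use the majorant
\[
Q_t(x,y)=t^{-1/2}(1+t|x|^s)^{-N}e^{-ct-c|x-y|^2/t}.
\]
Here $N$ is as large as we wish, and $N$ and $c>0$ may change from line to line. With this convention we may multiply $Q_t$ by powers of $1+t$, replace $t$ by a comparable time, exchange $x$ and $y$, or raise $\sqrt t\,Q_t$ to a positive power. Also $\int Q_t(x,z)Q_{t'}(z,y)dz\le CQ_{t+t'}(x,y)$.

\begin{lemma}[\textbf{Heat kernel estimate}]\label{lem:heat}
We have $P_t+t|\partial_tP_t|\le CQ_t$.
\end{lemma}

\begin{proof}
Apply the Feynman--Kac formula, and distinguish whether the bridge stays within $|x|/2$ of $x$. This gives $P_t(x,x)\le Ct^{-1/2}(e^{-ct|x|^s}+e^{-x^2/4t})$, hence $P_t(x,x)\le CQ_t(x,x)$ for $t\le1$. For $t\ge1$ use $P_t(x,x)\le e^{-\lambda_0(t-1)}P_1(x,x)$. The geometric mean of the bounds $P_t(x,y)\le g_t(x-y)$ and $P_t(x,y)\le P_t(x,x)^{1/2}P_t(y,y)^{1/2}$ then gives $P_t\le CQ_t$.

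For the derivative we argue as in \cite{Dav}. On the disc $|z-t|\le t/2$, the function $P_z(x,y)$ is analytic and bounded by $Ct^{-1/2}$. On the real diameter it is bounded by $CQ_t$. By the two-constants theorem it is bounded by $CQ_t$ for $|z-t|\le t/4$, and Cauchy's estimate applies.
\end{proof}

Direct integration gives
\begin{equation}\label{eq:Q}
\begin{gathered}
\int_0^\infty Q_t(x,y)dt\le Cb(x),\qquad\int_0^\infty\!\!\int Q_t(x,y)dy\,dt\le Cb(x)^2,\\
\int\sup_yQ_t(x,y)dx+\|Q_t\|_2^2\le Ct^{-p_s}e^{-ct},\qquad\|Q_t\|_\infty\le Ce^{-ct},
\end{gathered}
\end{equation}
where the last two norms are Schatten norms. In particular $\|e^{-th}\|_p\le Ct^{-p_s/p}$, and $h^{-1}\in\gS^p$ for $p>p_s$.

\subsection{Path representations}
An \emph{arc} is a continuous function $\omega$ on a compact time interval $I$; its duration is $|\omega|=|I|$. A \emph{potential} is a bounded Borel function $U(r,x)\ge0$ which is $\eps$-periodic in the time $r$ and compactly supported in $x$. We set
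\begin{gather*}
\bar U=\frac1\eps\int_0^\eps U(r,\cdot)dr,\qquad U[\omega]=\int_IU(r,\omega(r))dr,\\
\|U\|_*=\operatorname*{ess\,sup}_r\|g_\eps*U(r,\cdot)\|_{L^\infty}+\|\bar U\|_{L^\infty}.
\end{gather*}
An arc generates the potential
\[
\Phi_\omega(r,x)=\eps\sum_{r'\in I\cap(r+\eps\mathbb Z)}v(x,\omega(r')),\qquad\bar\Phi_\omega(x)=\int_Iv(x,\omega(r))dr.
\]
The pair energies are $W_\qu(\omega,\omega')=\Phi_\omega[\omega']$ and $W_\cl(\omega,\omega')=\bar\Phi_\omega[\omega']$. Both are symmetric. The self-energies are
\[
W_\qu(\omega)=\eps\sum_{n\ge1}\int_{I\cap(I-n\eps)}v(\omega(r),\omega(r+n\eps))dr,\qquad W_\cl(\omega)=\tfrac12\bar\Phi_\omega[\omega].
\]
For a family $\bom$ of arcs, $U[\bom]$ and $\Phi_\bom$ are defined by summation, and $W_\bullet(\bom)$ is the sum of all self-energies and pair energies. None of these changes when an arc is cut in two.

Let $\bP^t_{xy}$ be the Feynman--Kac measure of $h$ on paths from $x$ to $y$ in the time interval $[0,t]$. Its mass is $P_t(x,y)$. Put
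\[
\bG^\qu_{xy}=\eps\sum_{n\ge1}\bP^{n\eps}_{xy},\qquad\bG^\cl_{xy}=\int_0^\infty\bP^t_{xy}dt,\qquad\nu=\sum_{n\ge1}\frac1n\int\bP^{n\eps}_{xx}dx.
\]
The mass of $\nu$ is $\log Z_{0,T}<\infty$. With $\cL$ a Poisson process of intensity $\nu$, define
\[
\Xi_\qu(U)=\E\,e^{-U[\cL]-W_\qu(\cL)},\qquad
\Xi_\cl(U)=\int e^{-\int\bar U|u|^2-\frac12\iint v(x,y)|u(x)|^2|u(y)|^2}d\mu_0.
\]
Both decrease with $U$. Hence the weights
\begin{align*}
R_\qu(\bom|U)&=e^{-U[\bom]-W_\qu(\bom)}\,\Xi_\qu(U+\Phi_\bom)/\Xi_\qu(U),\\
R_\cl(\bom|U)&=e^{-\bar U[\bom]-W_\cl(\bom)}\,\Xi_\cl(U+\Phi_\bom)/\Xi_\cl(U)
\end{align*}
lie in $[0,1]$. For $X,Y\in\R^k$ let
\[
\gamma_\bullet(X;Y|U)=\int R_\bullet(\bom|U)\prod_{j=1}^k\bG^\bullet_{x_jy_j}(d\omega_j).
\]

\begin{lemma}[\textbf{Ginibre and Symanzik formulas}]\label{lem:rep}\mbox{}\\
We have $\Xi_\qu(0)=Z_{\lambda,T}/Z_{0,T}$ and
\begin{align}
\gamma^{(k)}_\bullet(X;Y)&=\sum_{\sigma\in S_k}\gamma_\bullet(X;\sigma Y|0),\label{eq:rep}\\
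-\frac{d}{d\xi}\log\Xi_\bullet(U+\xi U')\Big|_{\xi=0}&=\frac1\eps\int_0^\eps\!\!\int U'(r,x)\,\gamma_\bullet\big(x;x\,|\,U(r+\cdot,\cdot)\big)dx\,dr.\label{eq:der}
\end{align}
\end{lemma}

\begin{proof}
These formulas are standard \cite{Gin,Sym,BFS}; see also \cite[Section~6.3.3]{BR} and \cite{FKSS23}. We recall the derivation.

In the quantum case, write the symmetrized kernel of $e^{-\eps H_N}$ by the Feynman--Kac formula and decompose the permutation into cycles. The cycles that avoid the $k$ marked variables form $\cL$, and the others give the $k$ open paths. This proves the formula for $\Xi_\qu(0)$ and \eqref{eq:rep}. Next, extend loops periodically in time. The measure $\int\bP^t_{xx}dx$ is invariant under time shifts. So, for $F\ge0$ invariant under the shift by $\eps$,
\begin{equation}\label{eq:root}
\int U'[\omega]F(\omega)\,\nu(d\omega)=\frac1\eps\int_0^\eps\!\!\int U'(r,x)\int F(\omega(\cdot-r))\,\bG^\qu_{xx}(d\omega)\,dx\,dr.
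\end{equation}
By Mecke's formula \cite[Chapter~4]{LP}, the left side of \eqref{eq:der} is \eqref{eq:root} with $F=R_\qu(\cdot|U)$. Since $\Xi_\qu$ is invariant under time shifts of $U$, \eqref{eq:der} follows.

In the classical case, let $m_\bom$ be the occupation measure of $\bom$. Then
\[
\int\prod_ju(x_j)\overline{u(y_j)}\,\Theta(|u|^2)\,d\mu_0=\sum_\sigma\iint\Theta(|u|^2+m_\bom)\,d\mu_0\prod_j\bG^\cl_{x_jy_{\sigma(j)}}(d\omega_j).
\]
For $\Theta(m)=e^{-\int f\,dm}$ with $0\le f\in C_c$, this is Wick's theorem together with the Feynman--Kac formula for $(h+f)^{-1}$. Laplace functionals determine finite measures on the space of Radon measures, so the identity holds for all bounded measurable $\Theta$. Taking for $\Theta$ the integrand of $\Xi_\cl(U)$ gives both formulas.
\end{proof}

Since $R_\bullet\le1$, $\eps\sum_nQ_{n\eps}\le C\int Q_tdt$ and $w*b\le C$, we obtain
\begin{equation}\label{eq:apriori}
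\gamma_\bullet(x;x|U)\le Cb(x),\qquad0\le\log\frac{\Xi_\bullet(U)}{\Xi_\bullet(U+\Phi_\omega)}\le C|\omega|.
\end{equation}

\subsection{Time averaging along paths}
Let $F$ be a functional of $k$ paths, defined on given time intervals of lengths $t_1,\dots,t_k$. We write $F=\cO(B)$ if, for every $m\ge1$,
\[
\sup_{X,Y}\Big(\int|F|^m\prod_j\sqrt{t_j}\,\bP^{t_j}_{x_jy_j}(d\omega_j)\Big)^{1/m}\le C_mB\Big(1+\sum_jt_j\Big)^{C_m}.
\]
The measures $\sqrt t\,\bP^t_{xy}$ have mass at most one. By H\"older's inequality, $\cO(B)\cO(B')=\cO(BB')$. By Cauchy--Schwarz and Lemma~\ref{lem:heat},
\begin{equation}\label{eq:O}
F=\cO(B)\quad\Longrightarrow\quad\int|F|\prod_j\bP^{t_j}_{x_jy_j}(d\omega_j)\le CB\prod_jQ_{t_j}(x_j,y_j).
\end{equation}

\begin{lemma}[\textbf{Averaging estimates}]\label{lem:avg}\mbox{}\\
Let $I,J$ be pieces of the $k$ paths over fixed time intervals, non-overlapping if they belong to the same path. Let $U$ be a fixed potential and $\omega^*$ a fixed arc of duration $\ell$. Then

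\textup{(a)} $\|\bar\Phi_I\|_{L^\infty}=\cO(\sqrt{|I|})$ and $\|\Phi_I\|_*=\cO(\sqrt{|I|+\eps})$;

\textup{(b)} $\Phi_{\omega^*}[J]=\cO(\ell+\eps\sqrt\ell)$;

\textup{(c)} $(U-\bar U)[J]=\cO(\sqrt{\eps|J|}\,\|U\|_*)$;

\textup{(d)} $(W_\qu-W_\cl)(I)$ and $(W_\qu-W_\cl)(I,J)$ are $\cO(\sqrt{\eps|I|})$.
\end{lemma}

\begin{proof}
Cut each path into thirds. By additivity we may assume that $I$ and $J$ each lie in one third. Every path then has an unused third, and integrating it out gives a factor at most $Ct_j^{-1/2}$. After dropping $V\ge0$, we are left with independent Brownian motions running forward from $x_j$ and backward from $y_j$. Our definitions are invariant under time shifts and time reversal. It therefore suffices to prove $L^m$ bounds for Brownian motions with arbitrary starting points.

We shift the piece under consideration to $[0,t]$ and divide it into $n=\lceil t/\eps\rceil$ \emph{legs} $[j\eps,(j+1)\eps]\cap[0,t]$. We write $\E_j$ for the conditional expectation at time $j\eps$. We use Kac's moment bound: if $f\ge0$ and $\E\int_{r_0}^tf(r,B_r)dr\le M$ for every starting time $r_0$ and every starting point, then $\E(\int_0^tf(r,B_r)dr)^m\le m!M^m$.

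\smallskip\noindent\textbf{Proof of (a).}
Let $L^*_t$ be the maximal local time and $\rho_t$ the length of the range. Both have $L^m$ norm at most $C\sqrt t$; see \cite{BY} for $L_t^*$. The first bound follows from $\bar\Phi_I\le CL^*_t(1+\rho_t)$.

Partition $\R$ into cells $D$ of length $\sqrt\eps$, and let $N^*$ be the largest number of legs that meet one cell. For $y,y'$ in the same cell, $g_\eps(z-y')\le Cg_{2\eps}(z-y)$. Hence
\[
g_\eps*\Phi_I(r,\cdot)(x)\le C\sqrt\eps\,N^*\int_{\text{visited cells}}(g_{2\eps}*w)(x-y)dy\le C\sqrt\eps\,N^*(1+\rho_t).
\]
It remains to show $\|N^*\|_{L^m}\le C\sqrt n$. By scaling we may take $\eps=1$. Let $\iota_j$ indicate that leg $j$ meets $D$, and let $\tau_j$ be the time spent within distance $1$ of $D$ during $[j,j+2]$. By the strong Markov property, $\E_je^{\iota_j-C_0\tau_j}\le1$ for a large constant $C_0$. Put $Y_D=\sum_{j<n}(\iota_j-C_0\tau_j)$. Treating even and odd $j$ separately and using Cauchy--Schwarz, we get $\E e^{Y_D/2}\le1$. Thus
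\[
\E\max_{D\text{ visited}}e^{Y_D/4}\le\sum_D\bP(D\text{ is visited})^{1/2}\le C\sqrt n.
\]
Since $N^*\le6C_0L^*_{n+1}+\max_{D\text{ visited}}Y_D$, the claim follows.

\smallskip\noindent\textbf{Proof of (b).}
We have $g_r*w\le C(1+r^{-1/2})$. Starting at time $r_0$, the expectation is therefore at most
\[
C\int dr'\;\eps\sum_{r\in(r'-r_0+\eps\mathbb Z)\cap(0,t]}(1+r^{-1/2}),
\]
where $r'$ runs over the time interval of $\omega^*$. The smallest $r$ contributes at most $C(\ell+\eps\sqrt\ell)$, and the others at most $C\ell(1+t)$. Now apply Kac's bound.

\smallskip\noindent\textbf{Proof of (c).}
For $r\le\eps$ we have $g_r\le\sqrt{\eps/r}\,g_\eps$. By Kac's bound, a piece of duration $t\le\eps$ contributes at most $C\sqrt{\eps t}\,\|U\|_*$ in $L^m$. We may thus assume $t>\eps$. We claim that, for all $t$,
\begin{equation}\label{eq:mean}
\big|\E\,(U-\bar U)[J]\big|\le C\eps\|U\|_*.
\end{equation}
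The first and last legs have just been estimated. As $U-\bar U$ has time average zero, the others contribute
\[
\int_0^\eps\sum_{j=1}^{n-2}(g_{j\eps+r}-g_{j\eps})*\big(U(r,\cdot)-\bar U\big)(B_0)\,dr.
\]
Linear interpolation in time gives
\[
\Big|g_{j\eps+r}-g_{j\eps}-\frac r\eps(g_{(j+1)\eps}-g_{j\eps})\Big|\le Cj^{-2}g_{4j\eps}.
\]
The linear terms telescope and the errors are summable, which proves \eqref{eq:mean}.

Consequently the martingale differences
\[
d_j(U)=(\E_{j+1}-\E_j)\int_{j\eps}^t(U-\bar U)(r,B_r)dr
\]
have $L^m$ norm at most $C\eps\|U\|_*$, conditionally on the path up to time $j\eps$. Burkholder's inequality $\|\sum d_j\|_{L^m}\le C(\sum\|d_j\|_{L^m}^2)^{1/2}$, $m\ge2$, gives (c).

\smallskip\noindent\textbf{Proof of (d).}
Consider the pair energy. If $J$ precedes $I$ or is independent of it, condition on $J$ and use (c) and (a). If $I$ precedes $J$, condition on $I$. For $|I|\ge\eps$ use (c) and (a) again. For $|I|<\eps$ use (b) and $W_\cl(I,J)\le|I|\,\|\bar\Phi_J\|_{L^\infty}$.

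For the self-energy, let $\omega_i$ be the legs of $I$. A single leg has $W_\qu=0$ and, by (a), $W_\cl=\cO(|\omega_i|^{3/2})$. This settles the case $t\le\eps$. In general,
\[
(W_\qu-W_\cl)(I)=\sum_iY_i-\sum_iW_\cl(\omega_i),\qquad Y_i=(\Phi_{\omega_i}-\bar\Phi_{\omega_i})\big[B|_{[(i+1)\eps,t]}\big].
\]
By (a) and \eqref{eq:mean}, $W_\cl(\omega_i)$ and $\E_{i+1}Y_i$ are $\cO(\eps^{3/2})$. Their sum over $i$ is $\cO(\sqrt\eps\,t)$. The remainder
\[
\sum_i(Y_i-\E_{i+1}Y_i)=\sum_jd_j\big(\Phi_{B|_{[0,j\eps]}}\big)
\]
is a martingale. By Burkholder's inequality and (a), it is $\cO(\eps\sqrt n)$.
\end{proof}

\section{Hilbert--Schmidt estimate}\label{sec:HS}

Here is the basic comparison between the two models. We write $d\bt=dt_1\cdots dt_k$, with integration over $(0,\infty)^k$.

\begin{proposition}[\textbf{Kernel estimate, uniform in the volume}]\label{pro:kernel}\mbox{}\\
For all $X,Y\in\R^k$,
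\begin{equation}\label{eq:kernel}
|\gamma_\qu^{(k)}-\gamma_\cl^{(k)}|(X;Y)\le C\sum_\sigma\int\Big(\eta+\sum_j\min(1,\eps/t_j)\Big)\prod_jQ_{t_j}(x_j,y_{\sigma(j)})\,d\bt.
\end{equation}
If $2\le p<\infty$ and $p>p_s$, then
\begin{equation}\label{eq:HS}
\|\gamma_\qu^{(k)}-\gamma_\cl^{(k)}\|_p\le C(\eta+\eps^{1-p_s/p}).
\end{equation}
\end{proposition}

The proof rests on two lemmas about $\Psi(U)=\log\Xi_\qu(U)-\log\Xi_\cl(U)$.

\begin{lemma}[\textbf{Reduction to partition functions}]\label{lem:step}\mbox{}\\
For every potential $U$,
\begin{align*}
|\gamma_\qu-\gamma_\cl|(X;Y|U)\le{}&C(1+\|U\|_*)\int\Big(\sqrt\eps+\sum_j\min(1,\eps/t_j)\Big)\prod_jQ_{t_j}(x_j,y_j)\,d\bt\\
&+\int e^{-U[\bom]}\,|\Psi(U+\Phi_\bom)-\Psi(U)|\prod_j\bG^\qu_{x_jy_j}(d\omega_j).
\end{align*}
\end{lemma}

\begin{proof}
Since $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$,
\[
|R_\qu-R_\cl|\le|(U-\bar U)[\bom]|+|(W_\qu-W_\cl)(\bom)|+e^{-U[\bom]}|\Psi(U+\Phi_\bom)-\Psi(U)|.
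\]
The first two terms are $\cO(\sqrt\eps(1+\|U\|_*))$ by Lemma~\ref{lem:avg}, and \eqref{eq:O} applies to them.

It remains to replace $\bG^\qu$ by $\bG^\cl$ in the integral of $R_\cl$. We do so one path at a time, comparing the duration $t$ with $t'=\eps\lceil t/\eps\rceil$. The range $t<\eps$ is handled by $R_\cl\le1$ and $\eps Q_\eps\le C\int_\eps^{2\eps}Q_tdt$.

For $t\ge\eps$, put $d=\min(t,\sqrt\eps)\ge\eps$. For both durations, replace the path by its restriction to $[0,t-d]$ inside $R_\cl$. By \eqref{eq:apriori} and Lemma~\ref{lem:avg}(a), this changes $R_\cl$ by at most
\[
2d\big(\|\bar U\|_{L^\infty}+\|\bar\Phi_\bom\|_{L^\infty}+C\big)=\cO\big(\sqrt\eps(1+\|U\|_*)\big).
\]
By the Markov property and Lemma~\ref{lem:heat}, the two truncated integrals over this path differ by at most
\[
\int P_{t-d}(x,z)\,|P_{d+t'-t}-P_d|(z,y)\,dz\le C\frac\eps dQ_t(x,y).
\]
Finally, $\eps/d\le\sqrt\eps+\eps/t$.
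\end{proof}

\begin{lemma}[\textbf{Stability}]\label{lem:stab}\mbox{}\\
Let $U$ be a potential and $U'=\sum_a\xi_a\Phi_{\omega_a}$ a finite sum with $\xi_a\ge0$. Then
\begin{equation}\label{eq:stab}
|\Psi(U+U')-\Psi(U)|\le C\eta\Big(\sum_a\xi_a|\omega_a|\Big)(1+\|U+U'\|_*).
\end{equation}
\end{lemma}

\begin{proof}
Put $b_T(x)=(T+|x|^s)^{-1/2}+\eta b(x)$. Then $b_T\le2\eta$ and $w*b_T\le C\eta$. For $k=1$ and $y=x$, the first term in Lemma~\ref{lem:step} is at most $Cb_T(x)(1+\|U\|_*)$.

Let $\Lambda\ge1$, to be fixed below. Let $\chi$ be the indicator of a bounded interval outside of which $V\ge\Lambda$. For $\kappa\ge0$ define
\[
A(\kappa)=\sup_{U\ge\kappa\chi}\ \sup_x\frac{|\gamma_\qu-\gamma_\cl|(x;x|U)}{b_T(x)(1+\|U\|_*)}.
\]
This function is nonincreasing, and it is finite by \eqref{eq:apriori}. The condition $U\ge\kappa\chi$ and the norm are invariant under time shifts, and the norm increases with $U$. Integrating \eqref{eq:der} therefore gives
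\begin{equation}\label{eq:A}
|\Psi(U+U')-\Psi(U)|\le CA(\kappa)\,\eta\Big(\sum_a\xi_a|\omega_a|\Big)(1+\|U+U'\|_*)\quad\text{if }U\ge\kappa\chi.
\end{equation}
We must show that $A(0)\le C$.

\smallskip\noindent\textbf{Step 1: contraction.}
Let $U\ge\Lambda\chi$, so that $V+U\ge\Lambda$ everywhere. The mass of $e^{-U[\omega]}\bP^t_{xx}(d\omega)$ is at most $C\min(Q_t(x,x),t^{-1/2}e^{-\Lambda t})$. By Cauchy--Schwarz and Lemma~\ref{lem:avg}(a),
\[
\int e^{-U[\omega]}(1+\|\Phi_\omega\|_*)\,\bP^t_{xx}(d\omega)\le Ce^{-\Lambda t/4}Q_t(x,x).
\]
Use \eqref{eq:A} and $te^{-\Lambda t/4}\le4/\Lambda$. The second term in Lemma~\ref{lem:step} is then at most $C\Lambda^{-1}A(\Lambda)\,\eta b(x)(1+\|U\|_*)$. Hence
\[
A(\Lambda)\le C+\frac C\Lambda A(\Lambda),
\]
with $C$ independent of $\Lambda$ and $\chi$. We fix $\Lambda\ge2C$ and obtain $A(\Lambda)\le2C$. From now on constants may depend on $\Lambda$ and $\chi$.

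\smallskip\noindent\textbf{Step 2: removing the extra potential.}
Let $0\le\kappa\le\Lambda$ and $U\ge\kappa\chi$. We go from $U$ to $U+\Phi_\omega$ in three moves:
\[
U\ \to\ U+(\Lambda-\kappa)\chi\ \to\ U+(\Lambda-\kappa)\chi+\Phi_\omega\ \to\ U+\Phi_\omega.
\]
For the middle move use \eqref{eq:A} with $A(\Lambda)$. For the other two use \eqref{eq:der} in the direction $\chi$, together with $\int\chi b_T\le C\eta$. The result is
\[
|\Psi(U+\Phi_\omega)-\Psi(U)|\le C\eta\Big(|\omega|+\int_\kappa^\Lambda A(\kappa')d\kappa'\Big)(1+\|U\|_*)(1+\|\Phi_\omega\|_*).
\]
Insert this in Lemma~\ref{lem:step}, and use $\|\Phi_\omega\|_*=\cO(1)$ and \eqref{eq:O}. We find $A(\kappa)\le C+C\int_\kappa^\Lambda A$. Gronwall's lemma gives $A(0)\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:kernel}]
By Lemmas~\ref{lem:stab} and~\ref{lem:avg}(a), $\Psi(\Phi_\bom)-\Psi(0)=\cO(\eta)$. So \eqref{eq:kernel} follows from Lemma~\ref{lem:step} with $U=0$.

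Now write the kernel of $\gamma_\qu^{(k)}-\gamma_\cl^{(k)}$ as the right side of \eqref{eq:kernel} times a function $f(X;Y)$ with $|f|\le1$. For $p\ge2$ we have $\|\cdot\|_p\le\|\cdot\|_2^{2/p}\|\cdot\|_\infty^{1-2/p}$. By \eqref{eq:Q}, the operator with kernel $f\prod_jQ_{t_j}(x_j,y_{\sigma(j)})$ thus has $\gS^p$ norm at most $C\prod_jt_j^{-p_s/p}e^{-ct_j}$. Integrating in $\bt$ gives \eqref{eq:HS}.
\end{proof}

\section{Estimates in smaller Schatten classes}\label{sec:Sp}

The interpolation just used stops at $p=2$. We now go below it.

\begin{proposition}[\textbf{Schatten bounds}]\label{pro:Sp}\mbox{}\\
For every $\delta>0$,
\begin{align}
\|\gamma_\qu^{(k)}-\gamma_\cl^{(k)}\|_p&\le C\eta^{1-\delta}&&\text{if }2p_s<p<\infty,\label{eq:Sp1}\\
\|\gamma_\qu^{(k)}\|_p+\|\gamma_\cl^{(k)}\|_p&\le C&&\text{if }p>p_s.\label{eq:Sp2}
\end{align}
\end{proposition}

We need to know how the weights $R_\bullet=R_\bullet(\cdot|0)$ react when several short pieces are removed at once. We use the Landau--Kolmogorov inequality on a unit cube:
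\begin{equation}\label{eq:LK}
\|\partial^\beta f\|_{L^\infty}\le C\|f\|_{L^\infty}^{1-|\beta|/M}\|f\|_{C^M}^{|\beta|/M},\qquad|\beta|\le M.
\end{equation}

\begin{lemma}[\textbf{Mixed differences}]\label{lem:diff}\mbox{}\\
Cut the $k$ paths at fixed times into a family $\mathcal A$ of $k$ arcs and further arcs $I_a$, $a\in S$, of durations $\ell_a>0$, with $|S|\le2k$. Let
\[
\nabla_SR=\sum_{S'\subset S}(-1)^{|S\setminus S'|}R\big(\mathcal A\cup\{I_a:a\in S'\}\big).
\]
Then, for every $\delta>0$,
\[
\nabla_SR_\cl=\cO\Big(\prod_{a\in S}\ell_a^{3/4}\Big),\qquad\nabla_S(R_\qu-R_\cl)=\cO\Big(\eta^{1-\delta}\prod_{a\in S}\ell_a^{1/4}\Big).
\]
\end{lemma}

\begin{proof}
For $\xi\in[0,\infty)^S$ define
\begin{align*}
E_\bullet(\xi)&=W_\bullet(\mathcal A)+\sum_a\xi_a\big(W_\bullet(I_a)+W_\bullet(I_a,\mathcal A)\big)+\sum_{a<a'}\xi_a\xi_{a'}W_\bullet(I_a,I_{a'}),\\
\cZ_\bullet(\xi)&=\Xi_\bullet\Big(\Phi_{\mathcal A}+\sum_a\xi_a\Phi_{I_a}\Big)\Big/\Xi_\bullet(0).
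\end{align*}
With $\partial_{S'}=\prod_{a\in S'}\partial_{\xi_a}$, we have $\nabla_SR_\bullet=\int_{[0,1]^S}\partial_S(e^{-E_\bullet}\cZ_\bullet)d\xi$. By the Leibniz rule it suffices to prove the two estimates for $\partial_{S'}e^{-E_\bullet}$ and for $\partial_{S'}\cZ_\bullet$, for each $S'\subset S$, with products taken over $S'$.

\smallskip\noindent\textbf{Step 1: the energy.}
Lemma~\ref{lem:avg}(a) gives $\partial_aE_\cl=\cO(\ell_a)$. It also shows that $\partial_a\partial_{a'}E_\cl$ is both $\cO(\ell_a\ell_{a'}^{1/2})$ and $\cO(\ell_{a'}\ell_a^{1/2})$, hence $\cO((\ell_a\ell_{a'})^{3/4})$. By Lemma~\ref{lem:avg}(d), the function $E_\qu-E_\cl$ and its first and second derivatives are
\[
\cO(\sqrt\eps),\qquad\cO(\sqrt{\eps\ell_a}),\qquad\cO\big(\sqrt\eps\,(\ell_a\ell_{a'})^{1/4}\big),
\]
respectively. Higher derivatives vanish and $E_\bullet\ge0$. The chain rule gives the required bounds for $e^{-E_\bullet}$.

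\smallskip\noindent\textbf{Step 2: derivatives of $\cZ_\bullet$.}
Put $\rho_{a,\cl}=\ell_a$ and $\rho_{a,\qu}=\ell_a+\eps\sqrt{\ell_a}$. We claim that, for all paths and all $\xi\ge0$,
\begin{equation}\label{eq:Zder}
|\partial^\beta\cZ_\bullet|\le C_\beta\prod_a\rho_{a,\bullet}^{\beta_a}.
\end{equation}
The left side is at most a mixed moment, under the interacting measure, of the variables $\int\bar\Phi_{I_a}|u|^2$ or $\Phi_{I_a}[\cL]$. By H\"older's inequality it is enough to bound the $m$-th moment of one such variable.

In the classical case, \eqref{eq:rep} and \eqref{eq:Q} bound this moment by $C(\int\bar\Phi_{I_a}b)^m\le C\ell_a^m$. In the quantum case, use the multivariate Mecke formula \cite[Chapter~4]{LP} and the fact that adding loops increases $W_\qu$. The moment is then at most
\[
\sum_\pi\prod_{B\in\pi}\int\Phi_{I_a}[\omega]^{|B|}\,\nu(d\omega),
\]
where $\pi$ runs over the partitions of $\{1,\dots,m\}$. By \eqref{eq:root}, Lemma~\ref{lem:avg}(b) and \eqref{eq:O}, each factor is at most $C\rho_{a,\qu}^{|B|-1}\int\bar\Phi_{I_a}b\le C\rho_{a,\qu}^{|B|}$. This proves \eqref{eq:Zder}, and with it the required bound on $\cZ_\cl$.

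\smallskip\noindent\textbf{Step 3: the difference.}
We show that, for $\xi\in[0,1]^S$,
\[
\partial_{S'}(\cZ_\qu-\cZ_\cl)=\cO\Big(\eta^{1-\delta}\prod_{a\in S'}\ell_a^{1/2}\Big).
\]
If $\ell_a\le\eps$ for some $a\in S'$, then $\rho_{a,\bullet}\le2\sqrt{\eps\ell_a}$ and \eqref{eq:Zder} suffices.

Otherwise, let the variables $\xi_a$, $a\in S'$, range over the larger intervals $[0,1+\ell_a^{-1/2}]$, and keep the others fixed. By Lemmas~\ref{lem:stab} and~\ref{lem:avg}(a), the supremum of $|\cZ_\qu-\cZ_\cl|$ on this box is $\cO(\eta)$. Rescale the box to a unit cube. By \eqref{eq:Zder}, every $C^M$ norm is then $\cO(1)$. We conclude by \eqref{eq:LK} with $M\ge2k/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:Sp}]
Let $K_\bt[F]$ be the operator on $L^2(\R^k)$ with kernel $\int F\prod_j\bP^{t_j}_{x_jy_j}(d\omega_j)$. Up to the sum over permutations, $\gamma_\cl^{(k)}$ is $\int K_\bt[R_\cl]d\bt$, and $\gamma_\qu^{(k)}$ is the Riemann sum of $K_\bt[R_\qu]$ over $\bt\in\{\eps,2\eps,\dots\}^k$.

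\smallskip\noindent\textbf{Step 1: dyadic expansion.}
Label the $2k$ ends of the paths by $a$. If $a$ is an end of path $j$, place cuts at time distances $d_{a,m}=2^{-m-2}t_j$ from it, for $m\ge0$. Given $\bm=(m_a)$, discard what lies beyond cut $m_a$ at each end. Let $S=\{a:m_a\ge1\}$. For $a\in S$, let $I_a$ be the piece between cuts $m_a-1$ and $m_a$; its duration is $d_{a,m_a}$. Let $\mathcal A$ be the remaining central pieces, and set $R^\bm=\nabla_SR$.

The sum of $R^\bm$ over $\max_am_a\le M$ telescopes to the value of $R$ on the paths cut at level $M$. This converges boundedly to $R$ as $M\to\infty$. By the Markov property,
\begin{equation}\label{eq:tel}
K_\bt[R]=\sum_\bm\Big(\bigotimes_{a\text{ initial}}e^{-d_{a,m_a}h}\Big)K^\bm\Big(\bigotimes_{a\text{ final}}e^{-d_{a,m_a}h}\Big).
\end{equation}
Here the kernel of $K^\bm$ is the integral of $R^\bm$ over the shortened paths, whose durations lie in $[t_j/2,t_j]$. By \eqref{eq:O}, it is bounded by $C\prod_jQ_{t_j}(x_j,y_j)$ times the bound from Lemma~\ref{lem:diff}.

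\smallskip\noindent\textbf{Step 2: proof of \eqref{eq:Sp1}.}
Note that $p>2p_s>1$. Put $\beta=p_s/(2p)<1/4$ and $M(\bt)=\prod_jt_j^{-2\beta}e^{-ct_j}$. Estimate $K^\bm$ in operator norm and use $\|e^{-dh}\|_{2p}\le Cd^{-\beta}$. The series \eqref{eq:tel} converge geometrically and give
\begin{equation}\label{eq:Kt}
\|K_\bt[R_\cl]\|_p\le CM(\bt),\qquad\|K_\bt[R_\qu-R_\cl]\|_p\le C\eta^{1-\delta}M(\bt).
\end{equation}

Now let $\bt'$ be obtained from $\bt$ by increasing $t_1$ by $\rho\le\eps$. We claim that
\begin{equation}\label{eq:Ktt}
\|K_{\bt'}[R_\cl]-K_\bt[R_\cl]\|_p\le C\big(\sqrt\eps+\min(1,\eps/t_1)\big)M(\bt).
\end{equation}
For $t_1<\eps$ this follows from \eqref{eq:Kt}. For $t_1\ge\eps$, expand $K_{\bt'}$ with the same cutting times as $K_\bt$, with one exception. At the final end of path $1$, keep only the cuts with $d_{a,m}\ge\eps/4$, and after these halve the remaining distance to the new end repeatedly.

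The terms belonging to the common cuts have the same $K^\bm$. They differ only in the factor $e^{-(d+\rho)h}-e^{-dh}$, whose $\gS^{2p}$ norm is at most $C\eps d^{-1-\beta}$. We estimate the other terms of the two series separately. Summing over dyadic $d$, the contribution of this end is at most a constant times
\[
\eps t_1^{-1-\beta}+\sum_{d\ge\eps/4}\eps d^{3/4-1-\beta}+\sum_{d\le2\eps}d^{3/4-\beta}\le C\big(\eps t_1^{-1-\beta}+\sqrt\eps\big).
\]
This proves \eqref{eq:Ktt}. Apply it to each duration in turn and integrate in $\bt$. The Riemann sum of $K_\bt[R_\cl]$ then differs from its integral by at most $C(\sqrt\eps+\eps^{1-2\beta})\le C\sqrt\eps$ in $\gS^p$. Together with \eqref{eq:Kt}, this proves \eqref{eq:Sp1}.

\smallskip\noindent\textbf{Step 3: proof of \eqref{eq:Sp2} for $s>2$.}
Let $0<\alpha<1-p_s$; in particular $\alpha<1/2$. We have
\[
h^\alpha e^{-dh}=\frac1{\Gamma(1-\alpha)}\int_0^\infty he^{-(d+t)h}\,t^{-\alpha}dt.
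\]
By Lemma~\ref{lem:heat}, the rows of this kernel have $L^1$ norm at most $Cd^{-\alpha}$.

Multiply \eqref{eq:tel} by a permutation and by $(h^\alpha e^{-\theta h})^{\otimes k}$ with $\theta>0$, and take the trace. By cyclicity, each initial end is paired with a final end through an operator $h^\alpha e^{-(d+d'+\theta)h}$. Its rows have $L^1$ norm at most $C(dd')^{-\alpha/2}$. Lemma~\ref{lem:diff} gives $R_\bullet^\bm=\cO(\prod_{a\in S}d_{a,m_a}^{1/4})$. By \eqref{eq:Q}, the term $\bm$ is therefore at most
\[
C\prod_jt_j^{-p_s}e^{-ct_j}\prod_ad_{a,m_a}^{-\alpha/2}\prod_{a\in S}d_{a,m_a}^{1/4}.
\]
The sum over $\bm$ is at most $C\prod_jt_j^{-p_s-\alpha}e^{-ct_j}$. Its integral and its Riemann sums are bounded, because $p_s+\alpha<1$. Letting $\theta\to0$, we find that the positive operator $(h^{\alpha/2})^{\otimes k}\gamma_\bullet^{(k)}(h^{\alpha/2})^{\otimes k}$ has bounded trace.

Now $h^{-\alpha/2}\in\gS^{q}$ for $q>2p_s/\alpha$, and H\"older's inequality for Schatten classes holds for all positive exponents. Hence \eqref{eq:Sp2} holds when $1/p<1+\alpha/p_s$. The right side tends to $1/p_s$ as $\alpha\to1-p_s$.

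\smallskip\noindent\textbf{Step 4: proof of \eqref{eq:Sp2} for $s\le2$.}
Here $p>p_s\ge1$. Let $\gamma=\gamma^{(k)}_\bullet\ge0$, and let $\mathbf 1_\bm$ be the indicator of $\{2^{m_j}\le1+|x_j|<2^{m_j+1},\ j=1,\dots,k\}$. Then
\[
\|\gamma\|_p\le\sum_\bm\|\gamma^{1/2}\mathbf 1_\bm\gamma^{1/2}\|_p=\sum_\bm\|\mathbf 1_\bm\gamma\mathbf 1_\bm\|_p.
\]
By \eqref{eq:rep} and \eqref{eq:Q}, the block $\mathbf 1_\bm\gamma\mathbf 1_\bm$ has trace at most $C\prod_j2^{m_j(1-s/2)}$. By Schur's test its operator norm is at most $C\prod_j2^{-sm_j}$. Thus
\[
\|\mathbf 1_\bm\gamma\mathbf 1_\bm\|_p^p\le C\prod_j2^{-sm_j(p-p_s)},
\]
and the sum converges.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first complete the estimate for regular kernels $v$. If $p_s<p\le2p_s$, interpolate by H\"older's inequality between \eqref{eq:Sp2} at an exponent slightly above $p_s$ and \eqref{eq:Sp1} at an exponent slightly above $2p_s$. The weight of the second exponent approaches $2-2p_s/p$. Together with \eqref{eq:Sp1} and \eqref{eq:HS}, this shows that $\|\gamma_\qu^{(k)}-\gamma_\cl^{(k)}\|_p$ is bounded by the right side of \eqref{eq:rate}, uniformly in $v$.

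From now on $w$ is again the original measure. We take
\[
v_{L,n}(x,y)=\chi_L(x)(w*\phi_n)(x-y)\chi_L(y),
\]
where $\phi_n$ is an approximate identity.

\subsection{Convergence of density matrices}
Fix $T$, and let first $n\to\infty$ and then $L\to\infty$. We check that the $N$-body interactions converge, uniformly on functions $\psi$ with $\langle\psi,\sum_jh_j\psi\rangle\le1$. The functions
\[
z\mapsto\int\chi_L(x_2+z)\chi_L(x_2)|\psi(x_2+z,x_2,\dots,x_N)|^2dx_2\cdots dx_N
\]
are equicontinuous and have a fixed compact support. This handles $n\to\infty$. For $L\to\infty$, use
\[
\int w(x_1-x_2)|\zeta\psi|^2\le C\|\zeta\psi\|_{L^2}\|\zeta\psi\|_{H^1}\le CL^{-s/2}.
\]
Here $\zeta(x_1,x_2)$ is a Lipschitz cutoff that vanishes on $[-L/2,L/2]^2$ and equals $1$ outside $[-L,L]^2$.

The Hamiltonians thus converge in the norm resolvent sense. Their eigenvalues are bounded below by the free ones, so $e^{-\eps H_N}$ converges in trace norm. The free state has finite moments of the particle number, and we may sum over $N$. Hence, at fixed $T$, the partition function converges and $\gamma_\qu^{(k)}$ converges in trace norm in both limits.

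On the classical side, dominated convergence shows that $\gamma_\cl^{(k)}$ converges weakly, as $n\to\infty$, to the density matrix $\gamma_L^{(k)}$ of $\mu_L$. Schatten norms and quasi-norms are weakly lower semicontinuous. Our estimate therefore holds for each $L$, with the same constant. Letting $L,L'\to\infty$ in it gives
\[
\limsup_{L,L'\to\infty}\|\gamma_L^{(k)}-\gamma_{L'}^{(k)}\|_\infty\le C(\eta_T+T^{-1+p_s/p})
\]
for a fixed finite $p>\max(2,p_s)$ and every $T$. The left side does not depend on $T$, so it vanishes. Thus $\gamma_L^{(k)}$ converges in norm to some $\gamma^{(k)}$. By lower semicontinuity again, \eqref{eq:rate} holds with $\gamma^{(k)}$ as the limit.

It remains to identify $\gamma^{(k)}$. By \eqref{eq:rep}, the kernel of $\gamma_L^{(k)}$ lies between $0$ and the free kernel. Since $h^{-\alpha}$ has a nonnegative kernel,
\[
\int\|u\|_{\gH^{-\alpha}}^2d\mu_L\le\tr h^{-1-\alpha}<\infty\quad\text{for }\alpha>(p_s-1)_+,\qquad\|\gamma_L^{(k)}\|_\infty\le k!\lambda_0^{-k}.
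\]
The embeddings between the spaces $\gH^{-\alpha}$ are compact, so $(\mu_L)$ is tight in each of them. Every limit point is phase invariant and has density matrices $\gamma^{(k)}$. Its finite-dimensional marginals are sub-Gaussian, hence determined by their moments. So there is only one limit point $\mu$.

If $z_r>0$, dominated convergence gives $d\mu=z_r^{-1}e^{-F_{\rm NL}}d\mu_0$. Finally, \eqref{eq:apriori} gives $R_\cl(\omega)\ge e^{-W_\cl(\omega)-C|\omega|}$, and $W_\cl(\omega)=\cO(1)$. By Jensen's inequality, $\gamma_\cl^{(1)}(x;y)$ is bounded below by a positive function independent of $v$. Hence $\mu\ne\delta_0$. This proves (i) and (iii).

\subsection{Convergence of the relative partition function}
Let $G(x)=h^{-1}(x;x)$ and $\mathcal J=\iint w(x-y)G(x)G(y)$. Define $\mathcal J_L$ in the same way with the cutoffs $\chi_L(x)\chi_L(y)$. By Wick's theorem, $\mathcal J/2\le\int F_{\rm NL}d\mu_0\le\mathcal J$. So $z_r>0$ if $\mathcal J<\infty$.

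Under $\mu_0$, the variable $|u(x)|^2/G(x)$ is a standard exponential. The event $|u(x)|^2|u(y)|^2<\delta^2G(x)G(y)$ thus has probability at most $2\delta$. Markov's inequality gives $\mu_0(F_L<\delta^2\mathcal J_L/4)\le4\delta$. If $\mathcal J=\infty$, it follows that $F_{\rm NL}=\infty$ almost surely, and $z_r=0$.

Differentiating in the coupling constant, we have
\[
-\log\Xi_\bullet(0)=\frac12\int_0^1\!\!\iint v(x,y)\,\gamma^{(2)}_{\bullet,\theta v}(x,y;x,y)\,dx\,dy\,d\theta,
\]
where the subscript $\theta v$ indicates the interaction. The right side of \eqref{eq:kernel} is at most $C\eta$. Therefore the partition function $Z^L_{\lambda,T}$ with cutoff $L$ satisfies
\[
\big|\log(Z^L_{\lambda,T}/Z_{0,T})-\log z_L\big|\le C_L\eta_T.
\]
Also $Z_{\lambda,T}\le Z^L_{\lambda,T}$ and $z_L\to z_r$. This proves (ii) if $z_r=0$.

If $z_r>0$, then $\mathcal J<\infty$. Differentiate in the same way between $v_{L,n}$ and $v_{L',n}$. Since $R_\qu\le1$ and $\eps(e^{\eps h}-1)^{-1}\le h^{-1}$, we have $\gamma_\qu^{(2)}(x,y;x,y)\le2G(x)G(y)$. Letting $n\to\infty$ and then $L'\to\infty$ gives
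\[
0\le\log Z^L_{\lambda,T}-\log Z_{\lambda,T}\le\mathcal J-\mathcal J_L.
\]
The right side is independent of $T$ and tends to $0$ as $L\to\infty$. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Optimality}

We prove Proposition~\ref{pro:opt}. Put $n_\eps(E)=\eps/(e^{\eps E}-1)$. From $e^x\ge1+x+x^2/2$ we get
\begin{equation}\label{eq:n}
E^{-1}-n_\eps(E)\ge(E+2T)^{-1}.
\end{equation}
For bounded $w$, the quantum formulas of Lemma~\ref{lem:rep} hold with the same proof without any support condition on $v$ or $U$.

\smallskip\noindent\textbf{Proof of (a).}
Here $\Delta_1=n_\eps(h)-h^{-1}$. Both claims follow from \eqref{eq:n} and Weyl's law $\lambda_j\asymp j^{1/p_s}$.

\smallskip\noindent\textbf{Proof of (b).}
Let $f(\theta)=\langle u_0,\Delta_1u_0\rangle$. By \eqref{eq:rep}, its quantum part is a ratio of integrals of $e^{-\theta W_\qu}$, where $W_\qu$ is computed with $\mathbf 1_{[-1,1]}$. This energy is at most the square of the total duration of the paths. The total duration of $\cL$ is distributed as $\eps$ times the free particle number, and its moments are bounded because $\tr h^{-1}<\infty$. The denominator is bounded below by Jensen's inequality. The classical part is treated likewise, using $F_{\rm NL}\le\|u\|_{L^2}^4$. So all derivatives of $f$ are bounded on $[0,1]$, uniformly in $T$.

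First-order perturbation theory and Wick's theorem give
\[
f'(0)=\sum_jc_j\Big(n_\eps'(\lambda_0)n_\eps(\lambda_j)+\frac1{\lambda_0^2\lambda_j}\Big),
\]
where
\[
c_j=\frac12\iint_{|x-y|\le1}\big(u_0(x)u_j(y)+u_j(x)u_0(y)\big)^2dx\,dy.
\]
We have $n_\eps'(\lambda_0)=-\lambda_0^{-2}+O(\eps^2)$. Using \eqref{eq:n} and the positivity of $u_0$ and of the resolvent kernel, we obtain for large $T$
\[
f'(0)\ge\lambda_0^{-2}\iint_{|x-y|\le1}u_0(x)^2\,(h+2T)^{-1}(y;y)\,dx\,dy-C\eps^2\ge c\sqrt\eps.
\]
Now \eqref{eq:LK} gives $\sup_{[0,1]}|f|\ge c_\delta\eps^{1/2+\delta}$.

\smallskip\noindent\textbf{Proof of (c).}
For $0\le\kappa\le1$ let $\varrho_\kappa(x)=\gamma_\qu(x;x|\kappa w)$, where $\kappa w$ is viewed as a time-independent potential. Put $m_\kappa=\int w\varrho_\kappa$. For $|y|\ge2|x|$ we have $w(x-y)\le Cw(y)$. A direct computation gives $\int_{|y|\le2|x|}w(x-y)b(y)dy\le C$. Since $\varrho_\kappa\le Cb$, it follows that $w*\varrho_\kappa\le C(1+m_\kappa)$.

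By convexity of $\log\Xi_\qu$ and \eqref{eq:der}, we get $R_\qu(\omega|\kappa w)\ge e^{-C(1+m_\kappa)}$ for $|\omega|\le1$. Hence
\[
m_\kappa e^{C(1+m_\kappa)}\ge\eps\sum_{n\eps\le1}\int w(x)P_{n\eps}(x,x)\,dx.
\]
Restricting to times $t\le b(x)^2$ and to paths within distance $1$ of $x$ shows that $\int_0^1P_t(x,x)dt\ge cb(x)$. As $\int wb=\infty$, Fatou's lemma implies that $m_\kappa\to\infty$ as $T\to\infty$, uniformly in $\kappa$.

Fix $M\ge1$. A path that stays in $[-M,M]$ and has duration at least $1/M$ satisfies $\Phi_\omega\ge\kappa_Mw$ for some $\kappa_M\in(0,1]$. For such a path,
\[
R_\qu(\omega|0)\le\frac{\Xi_\qu(\kappa_Mw)}{\Xi_\qu(0)}=\exp\Big(-\int_0^{\kappa_M}m_\kappa\,d\kappa\Big)\longrightarrow0.
\]
The $\bG^\qu_{xy}$-mass of the other paths tends to $0$ as $M\to\infty$, uniformly in $T$. So the kernel of $T^{-1}\Gamma^{(1)}_{\lambda,T}$ tends to $0$ pointwise. It is dominated by $C\int Q_tdt$, the kernel of a bounded operator, and weak convergence follows.\qed

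\end{document}
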